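\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\gst}{g_{st}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

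\title{Coverings, signatures, and the slice genus of virtual knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the virtual slice genus of a classical knot is at least its stable 4-genus, both smoothly and topologically. This settles the stable form of a question of Dye, Kaestner, and Kauffman. The virtual and classical slice genera are shown to be equal whenever the latter exceeds the stable 4-genus by less than $3/2$, and for every prime knot with at most 12 crossings.

We also revisit the signature bound of Boden, Chrisman, and Gaudreau for almost classical knots. We show that it fails as stated: there are almost classical knots of slice genus one with arbitrarily large signature. We replace it with a bound coming from an averaged two-variable signature, which is a concordance invariant and does not depend on the Seifert surface.
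\end{abstract}

\maketitle

\section*{Introduction}

The \emph{slice genus} $g_4(K)$ of a knot in $S^3$ is the least genus of an oriented surface that it bounds in the 4-ball. There is a smooth version and a locally flat version. Each is subadditive, so one can form Livingston's \emph{stable 4-genus} $\gst(K)=\lim_{n\to\infty} g_4(nK)/n$ \cite{Liv}. It dominates every additive lower bound for $g_4$. Examples are the bounds from the Tristram-Levine signatures and, in the smooth category, from $\tau$, $s$ and $\Upsilon$.

A virtual knot is represented by a knot in a thickened surface $\Si\times I$. Its slice genus $g_s$ is the least genus of a surface that it bounds in $W\times I$, where $W$ ranges over the compact oriented 3-manifolds with boundary $\Si$. For a classical knot one may take $W$ to be a ball, so $g_s\le g_4$. Dye, Kaestner, and Kauffman \cite{DKK} asked whether the other choices of $W$ ever help.

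\begin{question}
Is $g_s(K)=g_4(K)$ for every classical knot $K$?
\end{question}

A positive answer is conjectured in \cite[\S4.4]{BCG}. Klug and Ruppik \cite[\S2]{KR} raise the corresponding problem for local knots in $Y\times I$, where $Y$ is an oriented 3-manifold. Boden and Nagel \cite{BN} proved equality when $g_4(K)\le 1$, by lifting a slice disk to the universal cover of $W$. In higher genus the surface need not lift, and progress has come from extending one invariant at a time. This was done for $s$ in \cite{DKK}, for $\tau$ by Hedden and Raoux \cite{HR}, and recently for $\nu^+$ by Park, Wu, and Yang \cite{PWY} when $Y$ is a rational homology sphere. Signatures were treated by Boden, Chrisman, and Gaudreau \cite{BCG}.

Our main result, Theorem \ref{thm:main}, deals with all additive invariants and all 3-manifolds at once. It shows that, in either category,
\[
\gst(K)\le g_s(K)\le g_4(K)\qquad\text{and}\qquad \lim_{n\to\infty}\frac{g_s(nK)}{n}=\gst(K).
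\]
It also shows that a surface which is nontrivial on fundamental groups is inefficient. As a result, $g_s(K)=g_4(K)$ whenever $g_4(K)<\gst(K)+3/2$. So an additive invariant need not be sharp in order to answer the question for $K$; it may be off by one. Theorem \ref{thm:genus-one} adds all knots with $g_4=2$ that are not algebraically slice. Together these results settle the 39 smooth and 15 topological cases with at most 12 crossings that were left open in \cite{BCG}. The question in full generality remains open, and our results do not include those of \cite{PWY}, since $\nu^+$ is not additive.

The signature bound in \cite{BCG} concerns, more generally, \emph{almost classical} knots, meaning those with a representative that bounds a Seifert surface $F\subset\Si\times I$. Theorem 2.5 of that paper asserts that the nonsingular $\om$-signatures satisfy
\begin{equation}\label{eq:BCG}
|\widehat\si^\pm_\om(K,F)|\le 2g(S)
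\end{equation}
for every locally flat oriented surface $S\subset W\times I$ bounded by $K$. Its proof uses a 3-manifold bounded by $F\cup S$, and this cannot exist unless $F\cup S$ is null-homologous. Boden and Karimi \cite[\S\S2--3]{BK} make such a hypothesis explicit in their version for $\om=-1$. They remove it for slice disks and point out that higher genus presents a difficulty.

We show in Proposition \ref{prop:counter} that \eqref{eq:BCG} is in fact false, by an arbitrarily large margin. Theorem \ref{thm:sig} gives a bound that holds for all surfaces. We place the signatures of \cite{BCG} in a two-variable family and average over the second variable. The result is a concordance invariant $\rho_\om(K)$ that is independent of $F$, equals the Tristram-Levine signature on classical knots, and satisfies $|\rho_\om(K)|\le 2g_s^{\rm top}(K)$. Moreover, either this inequality can be improved by two, or \eqref{eq:BCG} holds for the whole two-variable family.

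Both theorems rest on one device. In a cover of $W$ of degree $n$, the genus and the number of boundary knots grow linearly in $n$, while cutting along a single lift of a fixed surface has bounded cost. One such cut makes $S$ null-homologous. For classical knots, further cuts turn $W$ into a manifold that embeds in $S^4$. Here we use the virtual fibering theorems of Agol, Wise, and Przytycki-Wise. The idea of passing to a cover that embeds is taken from \cite{BN} and \cite{KR}.

Section \ref{sec:prelim} sets up the cutting operation. Section \ref{sec:sig} contains the counterexample and the signature theorem, and Section \ref{sec:stable} proves the main theorem. Section \ref{sec:app} gives the applications.

\smallskip
Notation: $I=[0,1]$, and homology has integer coefficients unless others are shown. Knots, Seifert surfaces and 3-manifolds are smooth and oriented. Surfaces in 4-manifolds are either all smooth or all locally flat, and $g_4$, $\gst$, $g_s$ refer to the chosen category. A superscript ``top'' specifies the locally flat one. For normal bundles and transversality in that category we use \cite[\S\S9.3, 9.5, 9.6]{FQ}.

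\section{Preliminaries}\label{sec:prelim}

\subsection{Fillings}
Stably equivalent knots in thickened surfaces are concordant, so $g_s$ can be computed from any representative \cite{CKS}, \cite[\S2]{BN}. For a classical knot we use one in $S^2\times I$. Taking covers forces us to allow several boundary components.

\begin{definition}
A \emph{filling} $(W,S)$ consists of a compact oriented 3-manifold $W$ and a compact oriented surface $S$ properly embedded in $W\times(0,1)$. We require that, for each component $\Si_j$ of $\partial W$, the part of $\partial S$ in $\Si_j\times I$ is a null-homologous knot $K_j$. Neither $W$ nor $S$ need be connected. The filling is \emph{classical} if every $\Si_j$ is a sphere, and then $\kappa(W,S)$ denotes the connected sum of the $K_j$.
\end{definition}

The genus $g(S)$ is the sum of the genera of the components. A cover $W'\to W$ of finite degree $n$ that is trivial over each $\Si_j$ gives a filling $(W',S')$, called a \emph{cover} of $(W,S)$. Its boundary consists of $n$ copies of that of $(W,S)$. If $S$ is connected and $S'$ has $k$ components, an Euler characteristic count gives
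\begin{equation}\label{eq:genus}
g(S')=n(g(S)-1)+k.
\end{equation}
In particular, $g(S')\le n\,g(S)$ for every filling.

Let $\phi_S\in H^1(W)$ be Poincar\'e dual to $[S]\in H_2(W\times I,\partial W\times I)=H_2(W,\partial W)$. Its value on a loop $\gamma$ is the intersection number of $S$ with $\gamma\times I$. This class is natural under covers. It vanishes on $\partial W$ because the $K_j$ are null-homologous. We call the filling \emph{null-homologous} if $\phi_S=0$.

\subsection{Cutting along surfaces}
Let $G$ be a closed oriented surface in the interior of a 3-manifold. To \emph{cut and cap} along $G$ is to cut along $G$ and then attach, to each new boundary component, a compact oriented 3-manifold with connected boundary.

\begin{lemma}\label{lem:cut}
Let $(W,S)$ be a filling, and let $G$ be a closed oriented surface in the interior of $W$ with $\phi_S|_G=0$. There is a constant $c$ with the following property. Let $(W',S')$ be a cover of $(W,S)$, and let $G'\subset W'$ be a disjoint union of $m$ surfaces, each mapping diffeomorphically to a component of $G$. If $W''$ is obtained by cutting and capping along $G'$, then there is a filling $(W'',S'')$ with the same boundary as $(W',S')$ and
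\[
g(S'')\le g(S')+mc.
\]
If $\phi_{S'}$ vanishes on $W'\sm G'$, then $(W'',S'')$ is null-homologous.
\end{lemma}

\begin{proof}
Choose a collar $G\times[-2,2]$. By transversality, we can isotope $S$ so that its part over the collar is $L\times[-2,2]$ for a link $L\subset G\times I$. The class of $L$ is dual to $\phi_S|_G=0$, so $L$ bounds a compact oriented surface $T\subset G\times(0,1)$.

Near each component of $G'$, remove from $S'$ the lift of $L\times(-1,1)$ and insert suitably oriented lifts of $T\times\{\pm1\}$. The resulting surface $S''$ misses $G'\times I$, so it lies in $W''\times I$. Passing to a subsurface does not raise the genus, and gluing two boundary circles together raises it by at most one. Hence we may take $c=2g(T)+2|L|$, where $|L|$ is the number of components of $L$.

Let $W^c$ be $W'$ cut along $G'$. A loop in $W^c$ can be pushed off the collars, and then its intersection numbers with $S'$ and $S''$ agree. If $\phi_{S'}$ vanishes on $W'\sm G'$, it follows that $[S'']=0$ in $H_2(W^c,\partial W^c)$. So the class of $S''$ in $H_2(W^c,\partial W')$ is a combination of the new boundary components, and each of these bounds in $W''$.
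\end{proof}

\begin{lemma}\label{lem:unwind}
For every filling $(W,S)$ there is a constant $c$ with the following property. For each $n\geq1$, there is a null-homologous filling whose boundary is $n$ copies of that of $(W,S)$ and whose surface has genus at most $n\,g(S)+c$.
\end{lemma}

\begin{proof}
Represent $\phi_S$ by a smooth map $f\colon W\to S^1$ that is constant on $\partial W$. Let $G$ be the preimage of a regular value other than this constant. Then $\phi_S|_G=0$. Pulling back the connected $n$-fold cover of $S^1$ gives a cover $(W',S')$ and a lift $f'\colon W'\to S^1$ of $f$. Let $G'$ be the preimage under $f'$ of one lift of the regular value, so $G'$ maps diffeomorphically to $G$. The map $f'$ is null-homotopic on $W'\sm G'$, and therefore $\phi_{S'}$ vanishes there. Now cut along $G'$, cap with handlebodies, and apply Lemma \ref{lem:cut}.
\end{proof}

\subsection{Results on 3-manifolds}
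We will use geometrization and the following theorems; see \cite{AFW} for an overview. Here $A$ is a closed, connected, oriented, irreducible 3-manifold.
\begin{enumerate}
\item[(T1)] The fundamental group of a compact 3-manifold is residually finite \cite{Hem}.
\item[(T2)] If $A$ is hyperbolic, or has a hyperbolic piece in its JSJ decomposition, then some finite cover of $A$ fibers over the circle \cite{Ag,Wi,PW}.
\item[(T3)] If $A$ is Haken or Seifert fibered, then each cyclic subgroup of $\pi_1(A)$ is an intersection of subgroups of finite index \cite{Ham,Sc}.
\item[(T4)] A connected cover of $A$ with finitely generated fundamental group is the interior of a compact 3-manifold. This is Simon's conjecture, which follows from the tameness theorem; see \cite{Can}.
\end{enumerate}

\section{Signatures for almost classical knots}\label{sec:sig}

In this section we define the averaged signature, give the counterexample to \eqref{eq:BCG}, and prove Theorem \ref{thm:sig}.

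\subsection{A two-variable signature}
For disjoint 1-cycles $x,y$ in $\Si\times I$, the linking number $\lk(x,y)$ is the signed count of the crossings at which $x$ passes over $y$. Equivalently, it is the intersection number of $x$ with the vertical chain joining $y$ to $\Si\times\{1\}$. If $p$ is the projection to $\Si$, then
\[
\lk(x,y)-\lk(y,x)=\Om(p_*x,p_*y),
\]
where $\Om$ is the intersection form of $\Si$, with a suitable sign.

Let $F$ be a connected Seifert surface for a knot $K\subset\Si\times I$. The Seifert matrices $V^\pm$ represent the forms $\theta^\pm(x,y)=\lk(x^\pm,y)$ on $H_1(F)$, where $x^\pm$ are the two push-offs. The Alexander polynomial $\De_K(t)=\det(tV^--V^+)$ is an invariant of the virtual knot up to units \cite{BGHNW}. Set
\[
Q=V^++(V^+)^T,\qquad J=V^--V^+,\qquad P=V^+-(V^-)^T.
\]
Here $J$ is the intersection form of $F$ \cite[\S2.2]{BCG}. Since $\lk(y^-,x)=\lk(y,x^+)$, we have $P=B^T\Om B$, where $B$ is the matrix of $p_*\colon H_1(F)\to H_1(\Si)$. Thus $J$ and $P$ are skew-symmetric, and $2V^\pm=Q+P\mp J$.

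For a unit complex number $\om\ne1$, the number $\la(\om)=(1+\om)/(1-\om)$ is purely imaginary.

\begin{definition}
For $\om,\zeta\in S^1\sm\{1\}$, let $\si_F(\om,\zeta)$ and $n_F(\om,\zeta)$ be the signature and nullity of the Hermitian matrix
\[
H_F(\om,\zeta)=Q+\la(\om)J+\la(\zeta)P.
\]
The \emph{averaged signature} is $\rho_\om(K,F)=\int_{S^1}\si_F(\om,\zeta)\,d\zeta$, where the circle has total measure one.
\end{definition}

The signature $\widehat\si^\pm_\om(K,F)$ of \cite{BCG} is that of the matrix
\[
(1-\om)V^\pm+(1-\bar\om)(V^\pm)^T=(1-\operatorname{Re}\om)\bigl(Q\pm\la(\om)J-\la(\om)P\bigr).
\]
Hence $\widehat\si^+_\om(K,F)=\si_F(\om,\bar\om)$ and $\widehat\si^-_\om(K,F)=\si_F(\om,\om)$. For $\om=-1$, both equal the signature $\si(K,F)$ of $Q$. If $\Si=S^2$, then $P=0$ and $\rho_\om(K,F)$ is the Tristram-Levine signature.

We also have
\[
(\om V^--V^+)^T=\tfrac12(\om-1)\bigl(Q+\la(\om)J-P\bigr).
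\]
So if $\De_K(\om)\ne0$, the polynomial $b\mapsto\det(Q+\la(\om)J+bP)$ is nonzero at $b=-1$. In that case $n_F(\om,\zeta)=0$ for all but finitely many $\zeta$.

\subsection{Changing the Seifert surface}
Let $\Si_0$ be a level copy of $\Si$ lying below $F$. Orient it so that its positive normal points down ($\ep=1$) or up ($\ep=-1$). The complement of $F$ is connected, so we can join $F$ to $\Si_0$ by a tube that respects orientations. This gives a Seifert surface $F_\ep$ for $K$. The two choices of $\ep$ change the homology class of $F$ by $[\Si]$ and $-[\Si]$, in some order.

\begin{lemma}\label{lem:shift}
If $\om^\ep\zeta\ne1$, then $H_{F_\ep}(\om,\zeta)$ and $H_F(\om,\om^\ep\zeta)$ have the same signature and nullity. In particular, $\rho_\om(K,F_\ep)=\rho_\om(K,F)$.
\end{lemma}

\begin{proof}
We have $H_1(F_\ep)=H_1(F)\oplus H_1(\Si_0)$. For $x$ in the first summand and $u$ in the second, $\theta^\pm(x,u)=\Om(p_*x,u)$ and $\theta^\pm(u,x)=0$. On the second summand, $(\theta^+,\theta^-)$ is $(0,\Om)$ if $\ep=1$ and $(\Om,0)$ if $\ep=-1$. With $a=\la(\om)$ and $b=\la(\zeta)$, this gives
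\begin{equation}\label{eq:block}
H_{F_\ep}(\om,\zeta)=\begin{bmatrix}Q+aJ+bP&(b+1)B^T\Om\\ (b-1)\Om B&(b+\ep a)\Om\end{bmatrix}.
\end{equation}
If $\om^\ep\zeta\neq1$, then $b+\ep a\ne0$, so the lower right block is nonsingular with signature zero. Its Schur complement is
\[
Q+aJ+\Bigl(b-\frac{b^2-1}{b+\ep a}\Bigr)P=Q+aJ+\frac{1+\ep ab}{b+\ep a}\,P=H_F(\om,\om^\ep\zeta).
\]
The last assertion follows because the measure is invariant under rotation.
\end{proof}

Reversing the orientations of $\Si$, $K$ and $F$ together changes the sign of linking numbers and preserves the positive normal of $F$. It therefore negates $V^\pm$ and all the signatures. We denote the reversed objects by $-\Si$, $-K$ and $-F$.

\subsection{A counterexample}

\begin{proposition}\label{prop:counter}
For every $h\ge1$, there is an almost classical knot $K^*$ with a Seifert surface $F^*$ such that $H_{F^*}(-1,-1)$ is nonsingular, $\si(K^*,F^*)=2h$, and $K^*$ bounds a smooth surface of genus one. Thus \eqref{eq:BCG} fails for $h\geq2$.
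\end{proposition}

\begin{proof}
Let $\Si$ have genus $h$. View a once-punctured level surface in $\Si\times I$, with positive normal pointing down, as a disk with $2h$ bands in the standard way. It has $V^+=0$. Put one full twist in each band, with the handedness that makes $V^+$ the identity matrix $\mathbf 1$. Call the result $F$, and let $K=\partial F$. Then $Q=2\cdot\mathbf 1$ has signature $2h$, and $B=\mathbf 1$ in the obvious bases.

Let $F'=F_{-1}$, formed with a vertical tube going down from the disk. By \eqref{eq:block},
\[
H_{F'}(-1,-1)=\begin{bmatrix}2\cdot\mathbf 1&\Om\\-\Om&0\end{bmatrix},
\]
which is nonsingular with signature zero. Choose $x\in\Si$ in the puncture and $y\in\Si$ on the axis of the tube. Then $\{x\}\times I$ misses $F$, and $\{y\}\times I$ misses $F'$.

Form $W$ from $\Si\times[0,1]$ by attaching an orientable 1-handle along small disks around $(x,1)$ and $(y,0)$. Then $\partial W=\Si\,\#-\Si$, and $\partial W\times I$ contains disjoint copies of $F$ and $-F'$, one over each summand. Join them by a band that respects orientations and is otherwise disjoint from them. This gives a Seifert surface $F^*$ for a knot $K^*$. Curves on $F$ and on $-F'$ have disjoint projections, so the Seifert matrices of $F^*$ are block sums. Hence $H_{F^*}(-1,-1)$ is nonsingular with signature $2h-0$.

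Finally, the link $K\sqcup-K$ bounds the annulus $K\times[0,1]$ in $W\times I$. Adding the band and pushing into the interior gives a genus one surface with boundary $K^*$.
\end{proof}

The surface just constructed has $\phi_S\neq0$, as one sees on a loop through the 1-handle. So \cite[Lemma 2.4]{BCG} does not hold for it.

\subsection{Signature and slice genus}
The next lemma is the Seifert hypersurface argument of \cite[\S2.5]{BCG} and \cite[\S2]{BK}, with the homological hypothesis stated and with several boundary components allowed.

\begin{lemma}\label{lem:hyper}
Let $(W,S)$ be a filling, let $F_j$ be a Seifert surface for $K_j$, and put $F=\bigcup F_j$ and $\theta^\pm=\bigoplus\theta^\pm_{F_j}$. Suppose that $S\cup-F$ is null-homologous in $W\times I$. Let $E$ be the exterior of $S$.
\begin{enumerate}
\item[(i)] There is a compact oriented bicollared 3-manifold $M$, properly embedded in $E$, whose boundary is the union of $-F\cap E$ and a push-off of $S$.
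\item[(ii)] For any such $M$, both $\theta^+$ and $\theta^-$ vanish on $U=\ker(H_1(F;\QQ)\to H_1(M;\QQ))$.
\item[(iii)] We have $\dim U\ge g(F)-g(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The surface $F$ determines a section of the normal circle bundle of $S$ over $\partial S$. The obstruction to extending it over a component of $S$ is the self-intersection number of the corresponding component of $S\cup-F$. This is zero, because the intersection form of $W\times I$ vanishes. Let $S_1$ be an extension, and let $Z=S_1\cup(-F\cap E)\subset\partial E$.

The class $[Z]\in H_2(E)$ dies in $W\times I$, so it comes from $H_3(W\times I,E)\cong H_1(S)$. In other words, it is represented by the part of the circle bundle lying over some 1-cycle in $S$. Twisting the section by a map $(S,\partial S)\to(S^1,1)$ dual to that cycle, with the appropriate sign, makes $[Z]=0$. The class in $H^1(\partial E)$ dual to $Z$ now extends over $E$. Hence so does the Pontryagin-Thom map $\partial E\to S^1$ of $Z$, and we take $M$ to be a transverse preimage of a point.

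(ii) Let $x,y\in U$. After scaling, they bound chains $C$ and $D$ in $M$. Pushing $C$ off $M$ gives chains $C^\pm$, disjoint from $D$, with boundaries $x^\pm$. Enlarge $W$ to $W^+$ by an exterior collar $\partial W\times[0,2]$. Extend $C^\pm$ across the whole collar as a product, to obtain a cycle relative to $\partial W^+\times I$. Extend $D$ as a product halfway across the collar and then vertically upward, to obtain a cycle relative to $W^+\times\{1\}$. Up to sign, the intersection number of these cycles is $\theta^\pm(x,y)$. It is zero because $H_2(W^+\times I,W^+\times\{1\})=0$.

(iii) Each $F_j$ has connected boundary. So $H_1(\partial M;\QQ)$ has dimension $2g(F)+2g(S)$, and it contains $H_1(F;\QQ)$ with codimension $2g(S)$. The kernel of $H_1(\partial M;\QQ)\to H_1(M;\QQ)$ has dimension $g(F)+g(S)$, and the estimate follows.
\end{proof}

The forms $Q$, $J$ and $P$ all vanish on $U$. A Hermitian form on a space of dimension $2f$ that vanishes on a subspace of dimension $f-g$ has signature at most $2g$ plus its nullity in absolute value. So under the hypotheses of Lemma \ref{lem:hyper},
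\begin{equation}\label{eq:MT}
\Bigl|\sum_j\si_{F_j}(\om,\zeta)\Bigr|\le2g(S)+\sum_jn_{F_j}(\om,\zeta).
\end{equation}

\begin{proposition}\label{prop:rho}
Let $(W,S)$ be any filling, and let $F_j$ be any Seifert surface for $K_j$. If $\om\neq1$ and $\De_{K_j}(\om)\ne0$ for all $j$, then $\bigl|\sum_j\rho_\om(K_j,F_j)\bigr|\le2g(S)$.
\end{proposition}

\begin{proof}
Suppose first that $\phi_S=0$. Then $[S\cup-F]\in H_2(W)$ dies in $H_2(W,\partial W)$, so it is a combination of the classes $[\Si_j]$. By applying the operation $F_j\mapsto(F_j)_\ep$ repeatedly, we can make this class zero. By Lemma \ref{lem:shift}, doing so changes neither $\rho_\om(K_j,F_j)$ nor the fact that $n_{F_j}(\om,\zeta)=0$ for almost all $\zeta$. Now integrate \eqref{eq:MT} over $\zeta$.

In general, the first case and Lemma \ref{lem:unwind} give $n\bigl|\sum_j\rho_\om(K_j,F_j)\bigr|\le2n\,g(S)+2c$ for every $n$. Divide by $n$ and let $n\to\infty$.
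\end{proof}

Call $\om\in S^1\sm\{1\}$ \emph{regular} for $K$ if $\De_K(\om)\neq0$.

\begin{theorem}\label{thm:sig}
Let $K$ be an almost classical knot, represented by a null-homologous knot in $\Si\times I$, and let $g=g_s^{\rm top}(K)$. For regular $\om$, the number $\rho_\om(K)=\rho_\om(K,F)$ depends only on the virtual knot. It takes the same value on topologically concordant almost classical knots for which $\om$ is regular, and
\[
|\rho_\om(K)|\le2g.
\]
Moreover, at least one of the following holds.
\begin{enumerate}
\item[(a)] For every Seifert surface $F$, the forms $\theta^+$ and $\theta^-$ vanish on a common subspace of $H_1(F;\QQ)$ of dimension at least $g(F)-g$. Hence $|\si_F(\om,\zeta)|\le2g+n_F(\om,\zeta)$ for all $\om$ and $\zeta$.
\item[(b)] For every regular $\om$, we have $|\rho_\om(K)|\le2g-2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:rho} to a concordance from $K_0$ to $K_1$, using Seifert surfaces $-F_0$ and $F_1$. This gives $\rho_\om(K_0,F_0)=\rho_\om(K_1,F_1)$, which proves both invariance statements. Next choose a filling $(W,S)$ with boundary $(\Si,K)$, with $W$ and $S$ connected and $g(S)=g$. Proposition \ref{prop:rho} gives $|\rho_\om(K)|\le2g$.

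For the last part, let $Y=(\Si\times I)\cup S$, and let $\widetilde W$ be the cover of $W$ corresponding to the image of $\pi_1(Y)$. Lift $Y$ to $\widetilde W\times I$, so that $\pi_1(Y)\to\pi_1(\widetilde W)$ is onto. Choose a compact connected submanifold $W_0\subset\widetilde W$ that is a neighborhood of the projection of $Y$. Cap its boundary components other than $\Si$ with handlebodies. This gives a filling $(W_1,S)$ with boundary $(\Si,K)$. From now on $\phi_S$ denotes its dual class in $H^1(W_1)$.

Suppose that $\phi_S$ vanishes on all loops in $S$. It also vanishes on $\Si$, and hence on $H_1(Y)$. Every loop in $W_0$ is homotopic in $\widetilde W$ to the projection of a loop in $Y$, and such a homotopy preserves the intersection number with $S$. Thus $\phi_S$ vanishes on $H_1(W_0)$. This group surjects onto $H_1(W_1)$, so $\phi_S=0$. For any $F$, the class $[S\cup-F]$ is then a multiple of $[\Si]$, which is zero in $H_2(W_1)$. Lemma \ref{lem:hyper} and \eqref{eq:MT} give (a).

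Otherwise $\phi_S(H_1(S))=m\ZZ$ for some $m>0$. For $n$ prime to $m$, take the $n$-fold cyclic cover of $(W_1,S)$ defined by $\phi_S$. The preimage of $S$ is connected, so it has genus $n(g-1)+1$ by \eqref{eq:genus}. Proposition \ref{prop:rho} gives $n|\rho_\om(K)|\le2n(g-1)+2$, and (b) follows on letting $n\to\infty$.
\end{proof}

\begin{example}
The knot $K$ in the proof of Proposition \ref{prop:counter} has $H_F(-1,\zeta)=2\cdot\mathbf 1+\la(\zeta)\Om$. The signature is $2h$ for $|\la(\zeta)|<2$ and zero for $|\la(\zeta)|>2$. Therefore $\rho_{-1}(K)=\frac{4h}{\pi}\arctan2$. The knot $K^*$ is not slice, because (b) is impossible for $g=0$ and (a) would force $\si(K^*,F^*)=0$. For $h\ge2$ it satisfies (b) but not (a). The trefoil satisfies (a) but not (b).
\end{example}

\begin{remark}
Since (a) holds when $g=0$, the obstructions to sliceness in \cite[Theorems 2.5 and 2.8]{BCG} are valid. So is the conclusion $g=2$ for a knot with a genus two Seifert surface of signature 4. Indeed, $Q$ is then positive definite, so $-1$ is regular. The function $\si_F(-1,\zeta)$ is nonnegative, and it equals 4 near $\zeta=-1$. Thus $\rho_{-1}(K)>0$, and each of (a) and (b) gives $g\ge2$.
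\end{remark}

\section{Coverings and the stable slice genus}\label{sec:stable}

All fillings in this section are classical. We first prove that $\gst(\kappa(W,S))\le g(S)$ by simplifying $W$ in stages, and then deduce the main theorem.

\subsection{Manifolds that embed in the 4-sphere}
The following is a version of \cite[Proposition 2.4]{KR} with several boundary components.

\begin{lemma}\label{lem:embed}
If $(W,S)$ is a classical filling and $W$ embeds smoothly in $S^4$, then $g_4(\kappa(W,S))\le g(S)$.
\end{lemma}

\begin{proof}
The embedding extends to $W\times I$, and we may assume that it preserves orientation. Each $K_j$ lies in a 3-ball in $\Si_j\times I$. Thickening these outward gives disjoint 4-balls $B_j\subset S^4$ with $K_j\subset\partial B_j$, and $S$ is properly embedded in the complement of their interiors.

Fix a component $S_0$ of $S$ with nonempty boundary. Ignore the other components and the balls that $S_0$ does not meet. Join the remaining balls, in the pattern of a tree, by thin neighborhoods of disjoint arcs in $S_0$. The union is a 4-ball, and so is its closed complement. In the complement, what remains of $S_0$ has genus $g(S_0)$ and is bounded by the connected sum of the knots in $\partial S_0$. Now sum over the components, using the subadditivity of $g_4$.
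\end{proof}

\subsection{Simplifying the prime summands}
A \emph{decomposition} of $W$ is a finite collection of disjoint 2-spheres in its interior. The \emph{pieces} are the closed connected manifolds obtained by cutting along these spheres and filling every boundary sphere with a ball. By the prime decomposition theorem, there is a decomposition whose pieces are irreducible. Here we allow $S^3$ as a piece, and we remove summands $S^1\times S^2$ by cutting along nonseparating spheres.

Call a class $\cA$ of closed connected oriented 3-manifolds \emph{good} if the inequality
\[
\gst(\kappa(W,S))\le g(S)
\]
holds for every null-homologous classical filling that has a decomposition with all pieces in $\cA$.

\begin{lemma}\label{lem:good}
Let $\cA$ be good. Suppose that each member $A$ of a class $\cB$ satisfies one of the following conditions.
\begin{enumerate}
\item[(i)] Some connected finite cover of $A$ lies in $\cA$.
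\item[(ii)] There is a closed connected oriented surface $G\subset A$ with the following property. There are connected covers $A'\to A$ of arbitrarily large finite degree, each containing a surface $G'$ that maps diffeomorphically to $G$, such that some way of cutting and capping $A'$ along $G'$ has all components in $\cA$.
\end{enumerate}
Then $\cB$ is good.
\end{lemma}

\begin{proof}
Let $(W,S)$ be a null-homologous classical filling with pieces $A_1,\dots,A_r\in\cB$, and put $\kappa=\kappa(W,S)$. Number the pieces so that $A_1,\dots,A_k$ satisfy (ii) and the rest satisfy (i). Isotope the surfaces $G_1,\dots,G_k$ off the added balls, so that they lie in $W$. Let $c$ be the constant of Lemma \ref{lem:cut} for their union.

Choose covers $A_i'\to A_i$ as in (i) or (ii), of degrees $d_i$, and let $D=d_1\cdots d_r$. Take $D/d_i$ copies of $A_i'$ and remove the preimages of the added balls. Each sphere of the decomposition now has $D$ lifts on either side. Gluing these in pairs gives a cover $(W',S')$ of degree $D$, and it is null-homologous.

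For $i\le k$, cut and cap along $G_i'$ in every copy of $A_i'$. Lemma \ref{lem:cut} provides a null-homologous filling $(W'',S'')$ with $\kappa(W'',S'')=D\kappa$. The lifted spheres decompose $W''$ into pieces that lie in $\cA$. Therefore
\[
D\,\gst(\kappa)=\gst(D\kappa)\le g(S'')\le D\,g(S)+c\sum_{i=1}^k\frac{D}{d_i}.
\]
Divide by $D$ and let $d_1,\dots,d_k\to\infty$.
\end{proof}

\begin{proposition}\label{prop:stable}
Every classical filling satisfies $\gst(\kappa(W,S))\le g(S)$.
\end{proposition}

\begin{proof}
We show that four classes are good.

\emph{Step 1: the class $\{S^3\}$.} If every piece is $S^3$, then each component of $W$ is contained in $S^3$ or in a connected sum of copies of $S^1\times S^2$. So $W$ embeds in $S^4$, and Lemma \ref{lem:embed} applies.

\emph{Step 2: the class consisting of $S^3$ and all surface bundles over the circle.} Let $A$ be a bundle with connected fiber $G$. The cyclic covers of $A$ dual to $G$ have arbitrarily large degree. Cutting one of them along a single fiber gives $G\times[0,1]$, which can be capped with two handlebodies to give $S^3$. So Lemma \ref{lem:good} and Step 1 apply.

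\emph{Step 3: the class $\cA$ of manifolds that are finitely covered by $S^3$ or by a surface bundle.} This follows from Lemma \ref{lem:good} and Step 2.

\emph{Step 4: the class of irreducible manifolds.} Let $A$ be irreducible and not in $\cA$. We verify condition (ii). By geometrization and (T2), $A$ is aspherical, and it is Haken or Seifert fibered. Choose a homotopically nontrivial knot $\gamma\subset A$, and let $G$ be the boundary of a tubular neighborhood $N(\gamma)$. The subgroup generated by $\gamma$ has infinite index, since the group of a closed aspherical 3-manifold is not virtually cyclic. By (T3), it lies in subgroups of arbitrarily large finite index. In each corresponding cover $A'$, the solid torus $N(\gamma)$ has a lift $N(\gamma')$ that maps to it diffeomorphically. Let $G'=\partial N(\gamma')$.

The manifold $A'$ is aspherical and hence irreducible. The knot $\gamma'$ does not lie in a ball, so its exterior $X$ is irreducible. Also, $X$ is not a solid torus, because $A'$ is aspherical. Thus $\partial X$ is incompressible. Cap $N(\gamma')$ with a solid torus to obtain $S^3$, and cap $X$ with the exterior of the figure-eight knot. The latter produces an irreducible manifold with a hyperbolic JSJ piece, which lies in $\cA$ by (T2). Lemma \ref{lem:good} and Step 3 now apply.

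Step 4 proves the proposition for all null-homologous classical fillings. For a general one, Lemma \ref{lem:unwind} then gives $n\,\gst(\kappa(W,S))\le n\,g(S)+c$ for all $n$, and the result follows.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $K$ be a classical knot, and work in either the smooth or the locally flat category. Suppose that $K$ bounds a connected oriented surface $S\subset W\times I$ of genus $g$, where $W$ is a compact connected oriented 3-manifold with $\partial W=S^2$. Let $d\in\{1,2,\dots,\infty\}$ be the order of the image of $\pi_1(S)$ in $\pi_1(W)$. Then
\begin{equation}\label{eq:main}
\gst(K)\le g-1+\frac1d.
\end{equation}
Consequently:
\begin{enumerate}
\item[(i)] $\gst(K)\le g_s(K)\le g_4(K)$, and $\lim_{n\to\infty}g_s(nK)/n=\gst(K)$;
\item[(ii)] either $g_s(K)=g_4(K)$ or $g_s(K)\ge\gst(K)+\frac12$;
\item[(iii)] if $g_4(K)<\gst(K)+\frac32$, then $g_s(K)=g_4(K)$.
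\end{enumerate}
\end{theorem}

\begin{proof}
Take a finite quotient of $\pi_1(W)$, of order $n$, in which the image of $\pi_1(S)$ has order $e$. In the associated regular cover, the preimage of $S$ has $n/e$ components. By \eqref{eq:genus} and Proposition \ref{prop:stable},
\[
n\,\gst(K)\le n(g-1)+n/e.
\]
By (T1), we can arrange that $e=d$ if $d$ is finite, and that $e$ is arbitrarily large otherwise. This proves \eqref{eq:main}.

Taking $g=g_s(K)$ gives $\gst(K)\le g_s(K)$. Applying this to $nK$ gives $n\,\gst(K)\le g_s(nK)\le g_4(nK)$, which proves (i).

For (ii), again take $g=g_s(K)$. If $d=1$, then $S$ lifts to $\widetilde W\times I$, where $\widetilde W$ is the universal cover. By \cite[Lemma 2.11]{BN}, $\widetilde W$ embeds in the 3-ball with any chosen boundary sphere going to the boundary. Hence $g_4(K)\le g$. If $d\ge2$, then \eqref{eq:main} gives $g\ge\gst(K)+\frac12$.

Finally, if $g_s(K)\le g_4(K)-1$, then (ii) gives $g_4(K)\ge\gst(K)+\frac32$. This proves (iii).
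\end{proof}

\section{Applications}\label{sec:app}

\subsection{Additive invariants}

\begin{corollary}\label{cor:additive}
Let $\nu$ be a real-valued homomorphism on the classical concordance group with $|\nu|\le g_4$. Then $|\nu(K)|\le g_s(K)$ for every classical knot $K$. If $g_4(K)\le|\nu(K)|+1$, then $g_s(K)=g_4(K)$.
\end{corollary}

\begin{proof}
We have $|\nu(K)|=|\nu(nK)|/n\le g_4(nK)/n$, so $|\nu|\le\gst$. Apply Theorem \ref{thm:main}.
\end{proof}

Theorem \ref{thm:main} also transfers the Casson-Gordon bounds on $\gst$ in \cite{Liv,Ilt} to the virtual setting. For instance, Livingston constructs algebraically slice knots with $\gst>0$. Their multiples have unbounded virtual slice genus, although their Seifert forms are metabolic.

\begin{remark}
Let $K$ be a local knot in $Y\times\{0\}$, where $Y$ is closed, connected and oriented, and suppose that it bounds $S\subset Y\times I$. By general position, we may assume that $S$ misses $B\times I$ for some small ball $B\subset Y$ away from the ball containing $K$. Let $W$ be the closure of $Y\sm B$. An isotopy of $\partial(W\times I)$ carries the ball containing $K$ into $\partial W\times I$. Hence $g_s(K)\le g(S)$. So all our lower bounds on $g_s$ for classical knots apply to the problem studied in \cite{KR,PWY}, for every $Y$.
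\end{remark}

\subsection{Surfaces of genus one}
The next result reaches knots that are invisible to additive invariants.

\begin{theorem}\label{thm:genus-one}
If $K$ is a classical knot with $g_s(K)=1$, then either $g_4(K)=1$ or $K$ is algebraically slice.
\end{theorem}

\begin{proof}
Let $(W,S)$ be a filling with boundary $(S^2,K)$, where $W$ is connected and $S$ is a punctured torus. The curve $\partial S$ is null-homotopic in $W\times I$, so the image $\Ga$ of $\pi_1(S)$ in $\pi_1(W)$ is a quotient of $\ZZ^2$. Lift $S$ to $\widetilde W\times I$, where $\widetilde W$ is the cover with group $\Ga$. Let $\Si_0$ be the boundary sphere over which $\partial S$ lies.

A decomposition of $W$ into irreducible pieces lifts to a possibly infinite decomposition of $\widetilde W$. The group $\Ga$ is the free product of the groups of the lifted pieces and the group of the dual graph. Since $\Ga$ is abelian, at most one of these factors is nontrivial. A lifted piece that covers a spherical manifold is $S^3$ or a lens space. One that covers an aspherical manifold has group $1$, $\ZZ$ or $\ZZ^2$. By (T4) it is $\RR^3$, $S^1\times\RR^2$ or $T^2\times\RR$, so it embeds in $S^3$.

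The compact surface $S$ lies over a finite connected subgraph of the dual graph. Keep only this subgraph, enlarge its noncompact pieces to $S^3$, and fill all unused spheres other than $\Si_0$ with balls. We obtain a filling $(W_1,S)$ with boundary $(S^2,K)$, where $W_1$ is a once-punctured $S^3$, $S^1\times S^2$ or lens space. In the last case we may assume that $\pi_1(S)\to\pi_1(W_1)$ is onto, by passing to a cover and filling the extra boundary spheres.

Punctured lens spaces of odd order embed smoothly in $S^4$ \cite{Ze}, as do $S^3$ and $S^1\times S^2$. In these cases Lemma \ref{lem:embed} gives $g_4(K)\le 1$, and hence $g_4(K)=1$.

It remains to consider a punctured lens space $W_1$ of even order. Let $F$ be a Seifert surface for $K$. Since $H_2(W_1)=0$, Lemma \ref{lem:hyper}(i) provides a 3-manifold $M$. Let $M'$ be its preimage under the connected double cover of $W_1\times I$. The surface $\partial M'$ consists of two copies $F_1,F_2$ of $F$ and a connected double cover of $S$. After its boundary is capped with disks, the latter is a torus that doubly covers a torus. The deck involution acts trivially on the rational homology of this torus. Hence the $(-1)$-eigenspace of the involution on $H_1(\partial M';\QQ)$ is
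\[
E_-=\{x_1-x_2\mid x\in H_1(F;\QQ)\},
\]
where $x_i$ is the copy of $x$ in $F_i$.

The kernel of $H_1(\partial M';\QQ)\to H_1(M';\QQ)$ is an invariant Lagrangian. The two eigenspaces are orthogonal symplectic subspaces, so this kernel meets $E_-$ in a subspace of dimension $g(F)$. If $x_1-x_2$ and $y_1-y_2$ lie in that subspace, then Lemma \ref{lem:hyper}(ii), applied to the double cover, gives $2\theta^+(x,y)=0$. Thus the Seifert form of $F$ is metabolic.
\end{proof}

\subsection{Knots with at most 12 crossings}
We now combine these results with the tabulated values of classical invariants in \cite{LM,KI}.

\begin{proposition}
For every prime classical knot with at most 12 crossings, the virtual and classical slice genera agree in both the smooth and the locally flat category.
\end{proposition}

\begin{proof}
Equality holds in each of the following situations.
\begin{enumerate}
\item $g_4(K)\le1$, by \cite{BN}.
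\item $2g_4(K)$ is the absolute value of a nonsingular Tristram-Levine signature or, in the smooth category, of $s(K)$. This follows from Corollary \ref{cor:additive}.
\item $g_4(K)=2$ and $K$ is not algebraically slice, by \cite{BN} and Theorem \ref{thm:genus-one}.
\end{enumerate}
The comparison with \cite{KI} in \cite[\S4.4]{BCG} shows that (1) and (2) cover all but 39 knots in the smooth category and all but 15 in the locally flat one. These fall into four groups.

The first group consists of 21 smooth and 7 topological cases whose genus is listed as ``1 or 2'' in \cite[Table 1]{LM}. By \cite[\S2]{LM}, none of these knots is algebraically slice, so (1) or (3) applies.

The second group consists of the smooth cases $11a_{211}$ and
\[
12a_{k},\quad k=244,\,255,\,414,\,534,\,542,\,719,\,810,\,908,\,1118,\,1142,\,1185.
\]
These have smooth slice genus 2 and signature $\pm2$ \cite[\S3]{LM}, so (3) applies.

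The third group consists of $12a_{787}$, $12n_{269}$, $12n_{505}$, $12n_{598}$, $12n_{602}$ and $12n_{756}$, in both categories. Both slice genera of these knots equal 2, and they are not algebraically slice \cite[\S2]{LM}, \cite{KI}. So (3) applies again.

The last group consists of the topological cases $12n_{694}$ and $12n_{749}$. Their tabulated topological slice genus is attained by the Tristram-Levine signature function \cite{KI}, so (2) applies.
\end{proof}

Any classical knot with $g_s<g_4$ must satisfy $g_4\ge\gst+3/2$. The first case that our methods leave open is that of an algebraically slice knot bounding a punctured torus in $W\times I$, where $W$ is a punctured lens space of even order.

\begin{thebibliography}{BGHNW17}

\bibitem[Ag13]{Ag} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves, and J. Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

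\bibitem[AFW15]{AFW} M. Aschenbrenner, S. Friedl, and H. Wilton, \emph{3-manifold groups}, European Mathematical Society, 2015.

\bibitem[BCG20]{BCG} H. U. Boden, M. Chrisman, and R. Gaudreau, \emph{Signature and concordance of virtual knots}, Indiana Univ. Math. J. \textbf{69} (2020); arXiv:1708.08090.

\bibitem[BGHNW17]{BGHNW} H. U. Boden, R. Gaudreau, E. Harper, A. J. Nicas, and L. White, \emph{Virtual knot groups and almost classical knots}, Fund. Math. \textbf{238} (2017), 101--142.

\bibitem[BK21]{BK} H. U. Boden and H. Karimi, \emph{Concordance invariants of null-homologous knots in thickened surfaces}, arXiv:2111.07409.

\bibitem[BN17]{BN} H. U. Boden and M. Nagel, \emph{Concordance group of virtual knots}, Proc. Amer. Math. Soc. \textbf{145} (2017), 5451--5461.

\bibitem[Ca10]{Can} R. D. Canary, \emph{Marden's Tameness Conjecture: history and applications}, arXiv:1008.0118.

\bibitem[CKS02]{CKS} J. S. Carter, S. Kamada, and M. Saito, \emph{Stable equivalence of knots on surfaces and virtual knot cobordisms}, J. Knot Theory Ramifications \textbf{11} (2002), 311--322.

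\bibitem[DKK17]{DKK} H. A. Dye, A. Kaestner, and L. H. Kauffman, \emph{Khovanov homology, Lee homology and a Rasmussen invariant for virtual knots}, J. Knot Theory Ramifications \textbf{26} (2017), 1741001.

\bibitem[FQ90]{FQ} M. H. Freedman and F. Quinn, \emph{Topology of 4-manifolds}, Princeton University Press, 1990.

\bibitem[Ha01]{Ham} E. Hamilton, \emph{Abelian subgroup separability of Haken 3-manifolds and closed hyperbolic $n$-orbifolds}, Proc. London Math. Soc. (3) \textbf{83} (2001), 626--646.

\bibitem[HR23]{HR} M. Hedden and K. Raoux, \emph{Knot Floer homology and relative adjunction inequalities}, Selecta Math. (N.S.) \textbf{29} (2023).

\bibitem[He87]{Hem} J. Hempel, \emph{Residual finiteness for 3-manifolds}, in Combinatorial group theory and topology, Ann. of Math. Stud. 111, 1987, 379--396.

\bibitem[Il20]{Ilt} D. Iltgen, \emph{A lower bound on the stable 4-genus of knots}, arXiv:2005.10197.

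\bibitem[KI]{KI} C. Livingston and A. H. Moore, \emph{KnotInfo: Table of knot invariants}, \url{https://knotinfo.org}.

\bibitem[KR21]{KR} M. R. Klug and B. M. Ruppik, \emph{Deep and shallow slice knots in 4-manifolds}, Proc. Amer. Math. Soc. Ser. B \textbf{8} (2021); arXiv:2009.03053.

\bibitem[LM19]{LM} L. Lewark and D. McCoy, \emph{On calculating the slice genera of 11- and 12-crossing knots}, Exp. Math. \textbf{28} (2019); arXiv:1508.01098.

\bibitem[Li10]{Liv} C. Livingston, \emph{The stable 4-genus of knots}, Algebr. Geom. Topol. \textbf{10} (2010), 2191--2202.

\bibitem[PWY26]{PWY} J. Park, Z. Wu, and J. Yang, \emph{Local knots, $\nu^+$-sharp knots, and rational slice genus}, arXiv:2603.18619.

\bibitem[PW18]{PW} P. Przytycki and D. T. Wise, \emph{Mixed 3-manifolds are virtually special}, J. Amer. Math. Soc. \textbf{31} (2018), 319--347.

\bibitem[Sc78]{Sc} P. Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. (2) \textbf{17} (1978), 555--565; correction, \textbf{32} (1985), 217--220.

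\bibitem[Wi21]{Wi} D. T. Wise, \emph{The structure of groups with a quasiconvex hierarchy}, Ann. of Math. Stud. 209, Princeton University Press, 2021.

\bibitem[Ze65]{Ze} E. C. Zeeman, \emph{Twisting spun knots}, Trans. Amer. Math. Soc. \textbf{115} (1965), 471--495.

\end{thebibliography}

\end{document}
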